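\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimF}{\dim_{\mathbb F}}
\newcommand{\dimH}{\dim_{\mathbb H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Sharp Fourier dimension thresholds\\ for the avoidance of linear patterns}
\author{Claude}
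\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang and Pramanik proved that a compact subset of $\R$ of Fourier dimension greater than $2/(v+1)$ contains $v+1$ distinct points, one of which is a rational convex combination of the others. The largest sets known to avoid all such patterns, due to K\"orner, have Fourier dimension $1/v$. We close this gap for every $v\ge2$. More generally, we construct Salem sets of the optimal dimension $2d/n$ in $\R^d$ that avoid any countable family of linear equations in at most $n$ variables. In the other direction, we show that the endpoint condition $\widehat\mu\in L^{v+1}$ already forces a pattern. We also prove that any finite family of convex equations with arbitrary \emph{real} coefficients is avoided by a Salem set of dimension $1$, which answers a question of Liang and Pramanik. For three-variable equations with coefficients bounded below, we characterize the families that can be avoided in full Fourier dimension.
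\end{abstract}

\tableofcontents

\section{Introduction}

How large can a set be if it is required to miss many linear patterns? For Hausdorff dimension there is no restriction. Keleti \cite{Keleti} found compact subsets of $\R$ of dimension $1$ that omit any countable list of three-point patterns, and M\'ath\'e \cite{Mathe} found such sets that are rationally independent. For Fourier dimension there is a restriction, and the purpose of this article is to locate it exactly.

Write $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. The \emph{Fourier dimension} $\dimF E$ of a compact set $E\subset\R^d$ is the supremum of those $s\le d$ for which $E$ carries a probability measure with $|\widehat\mu(\xi)|\le C(1+|\xi|)^{-s/2}$. It never exceeds the Hausdorff dimension $\dimH E$, and $E$ is a \emph{Salem set} when the two agree. \L aba and Pramanik \cite{LaP} showed that Fourier decay and a ball condition, with suitable constants, force three-term progressions. Shmerkin \cite{Shmerkin} showed that full Fourier dimension alone does not. Liang and Pramanik \cite{LP} then studied families of equations; see \cite{Bright} for a recent account.

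Our patterns on the line are the zeros of the functions
\[
f_t(x_0,\dots,x_v):=x_0-\sum_{i=1}^v t_ix_i,\qquad
t\in\cT_v:=\Bigl\{t\in(0,1)^v:\sum_{i=1}^v t_i=1\Bigr\}.
\]
Rational $t$ correspond to the equations $m_0x_0=\sum_{i\ge1} m_ix_i$ with $m_i\in\mathbb N$ and $m_0=\sum_{i\ge1}m_i$. We let $\cT$ be the topological disjoint union of the $\cT_v$, $v\ge2$, and we put $[M]:=\{0,\dots,M-1\}$.

\begin{definition}\label{def} Let $T\subset\cT$ be nonempty.
\begin{itemize}
\item A zero of a function, or a solution of an equation, is \emph{nontrivial} if its entries are pairwise distinct.
\item A set $E\subset\R$ \emph{avoids} $T$ if no $f_t$ with $t\in T$ has a nontrivial zero with entries in $E$. It \emph{strongly avoids} $T$ if all zeros of these functions with entries in $E$ are constant vectors.
\item A set $E\subset\R^d$ is \emph{$n$-independent} if $m_1x_1+\dots+m_kx_k\notin\Z^d$ for all $1\le k\le n$, all nonzero integers $m_i$ and all distinct $x_1,\dots,x_k\in E$.
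\end{itemize}
\end{definition}

\subsection{Statement of results}

\subsubsection{Countably many patterns}

By \cite[Theorem 1.2]{LP}, a compact set $E\subset[0,1]$ with $\dimF E>2/(v+1)$ cannot avoid $\cT_v\cap\Q^v$. K\"orner \cite[Theorem 2.4]{Korner} constructed avoiding sets of Fourier dimension $1/v$. \emph{Where between these values does the threshold lie?} Our main result, with $d=1$ and $n=v+1$, places it at the upper end.

\begin{theorem}\label{t-main}
Let $d\ge1$ and $n\ge2$. Let $\mathcal G$ be a countable family of equations
\begin{equation}\label{affine}
L_1x_1+\dots+L_kx_k=b,\qquad 1\le k\le n,\quad L_i\in GL_d(\R),\quad b\in\R^d,
\end{equation}
and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a compact Salem set $E\subset[0,1]^d$ of dimension $2d/n$ that contains no nontrivial solution of any equation in $\mathcal G$, and that carries a probability measure $\mu$ with
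\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le C\,\Phi(\xi),\qquad \Phi(\xi):=\frac{\omega(|\xi|)\log(2+|\xi|)}{(2+|\xi|)^{d/n}}.
\end{equation}
\end{theorem}

The existence theorem of \cite{LP} can in turn be taken to an endpoint, and the rationals can be replaced by any dense set of coefficients.

\begin{theorem}\label{t-end}
Let $v\ge2$, and let $\mu$ be a probability measure on $[0,1]$ with $\widehat\mu\in L^{v+1}(\R)$. Then the set of $t\in\cT_v$ for which $f_t$ has a nontrivial zero in $\supp\mu$ has nonempty interior in $\cT_v$.
\end{theorem}

\begin{corollary}\label{c-sharp}
Let $T$ be a countable dense subset of $\cT_v$, for instance $\cT_v\cap\Q^v$.
\begin{enumerate}[(a)]
\item The largest Fourier dimension of a compact subset of $[0,1]$ avoiding $T$ is $2/(v+1)$. It is attained by a Salem set.
\item Let $1\le p<\infty$. There is a probability measure $\mu$ on $[0,1]$ with $\widehat\mu\in L^p$ whose support avoids $T$ if and only if $p>v+1$.
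\item For $n\ge2$, the largest Fourier dimension of a compact $n$-independent subset of $\R^d$ is $2d/n$. It is attained by a Salem set.
\end{enumerate}
\end{corollary}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item Denson \cite{Denson} extended K\"orner's construction to $n$-independent Salem sets of dimension $d/(n-1)$. He left open the gap between this and the known upper bound $2d/n$ for all $n\ge3$. Part (c) closes that gap.
\item Cruz \cite{Cruz} showed that Fourier dimension above $1/2$ forces a nontrivial solution of some equation $ax_1+bx_2=cy_1+dy_2$ with positive integers $a+b=c+d$. He avoided each single equation in dimension $1/2$, and left the sharpness of the threshold open. Theorem \ref{t-main} with $n=4$ avoids all of these equations at once, so the threshold is sharp.
\item A logarithmic gap remains for pointwise bounds. Theorem \ref{t-end} covers the decay rate $|\xi|^{-1/(v+1)}(\log|\xi|)^{-a}$ for $a>1/(v+1)$. We do not decide what happens between this rate and \eqref{decay}.
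\end{enumerate}

\subsubsection{Patterns with real coefficients}

Every finite set of \emph{rational} points of $\cT$ is avoided by a Salem set of dimension $1$ \cite[Theorem 1.5]{LP}. At the end of \cite[Section 1.1]{LP} the authors ask: \emph{is the same true of $tx+(1-t)y=z$ for a prescribed irrational $t$?} We prove that it is, in any number of variables.

\begin{theorem}\label{t-real}
Every countable set $S\subset\cT$ lies in a dense $G_\delta$ set $G\subset\cT$ such that, for each nonempty compact $T\subset G$:
\begin{enumerate}[(a)]
\item some compact $E\subset[0,1]$ with $\dimF E=1$ strongly avoids $T$;
\item for every $\eps>0$, some compact Salem set in $[0,1]$ of dimension at least $1-\eps$ strongly avoids an open neighbourhood of $T$.
\end{enumerate}
In particular, (a) and (b) hold for every finite set, and every countable compact set, $T\subset\cT$.
\end{theorem}

This extends Theorems 1.5, 1.7 and 1.10 of \cite{LP}. For the last of these, let $S$ consist of the rational points of $\cT_2$, and let $T$ be the union of a Cantor subset of $G\cap\cT_2$ and an infinite compact subset of $S$. Corollary \ref{c-sharp} shows that compactness cannot be dropped.

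Liang and Pramanik also raise the problem of characterizing the families that can be avoided in full Fourier dimension. Call $U\subset\Z$ \emph{$T$-free} if
\[
|f_t(j)|>1\quad\text{for all $t\in T$ and all nonconstant vectors $j$ with entries in $U$}.
\]
Let $r_T(M)$ be the largest size of a $T$-free subset of $[M]$, and set
\[
\fb(T):=\sup_{M\ge2}\frac{\log r_T(M)}{\log M}\in[0,1].
\]

\begin{theorem}\label{t-char}
Let $T\subset\cT$ be nonempty, and suppose that all entries of all $t\in T$ are at least $\eta>0$.
\begin{enumerate}[(a)]
\item Some compact Salem set in $[0,1]$ of dimension $\fb(T)$ strongly avoids $T$.
\item If $T\subset\cT_2$, then $T$ is avoided by a compact subset of $[0,1]$ of Fourier dimension $1$ if and only if $\fb(T)=1$.
\end{enumerate}
\end{theorem}

Part (a) is the transference method of \cite{Shmerkin,LP} in a general form. The new assertion is the converse in (b), which we do not know for $v\ge3$. A related link between discrete problems and Hausdorff dimension, for sets avoiding \emph{approximate} progressions, appears in \cite{FSY}.

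\subsection{Overview of the proofs and plan of the article}

Section \ref{s-end} proves Theorem \ref{t-end}. It follows the strategy of \cite{LP}: a count of solutions is continuous in $t$ and has positive average. Localizing to disjoint intervals at the outset removes the need for pointwise decay.

Section \ref{s-main} proves Theorem \ref{t-main}. In place of the random building blocks of \cite{Korner,Denson} we use fractions with prime denominators of size $Q$. Their Fourier decay was discovered by Kaufman \cite{Kaufman}, and the use of number fields to pass to $\R^d$ is due to Fraser and Hambrook \cite{FH}. Our observation is that if each variable is given its own primes, then a sum of $n$ such fractions stays at distance at least $cQ^{-n}$ from $\Z$. We may therefore keep about $Q^2$ intervals of length $Q^{-n}$, which gives dimension $2/n$. Equations and locations are treated one at a time from a queue, as in \cite{Keleti,Mathe}.

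Section \ref{s-int} proves that $\fb(\{t\})=1$ for every real $t$. Behrend's argument \cite{Behrend} needs integer coefficients. We replace the numbers $t_i$ by large integer matrices with bounded rows, which imitate multiplication by $t_i$ up to a boundary error. Chebyshev polynomials allow us to make these matrices positive on a fixed proportion of the dimensions, and convexity in those directions is enough. We return to the integers by a random map into a torus, as in Green and Wolf \cite{GW}. Truncated lattices that are almost invariant under a transcendental dilation were used for a different purpose by Konyagin and \L aba \cite{KL}.

Section \ref{s-cantor} passes to the continuum through Shmerkin's random Cantor sets, and Section \ref{s-conv} proves the converse in Theorem \ref{t-char}.

\section{Detecting linear patterns at the endpoint}\label{s-end}

\subsection{A continuous count of solutions}

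\begin{lemma}\label{l-F}
Let $\mu_0,\dots,\mu_v$ be finite nonnegative measures on $[0,1]$ with $\widehat\mu_i\in L^{v+1}$. Then
\[
F(t,z):=\int_\R e^{2\pi iz\xi}\,\widehat\mu_0(\xi)\prod_{i=1}^v\widehat\mu_i(-t_i\xi)\,d\xi
\]
is continuous on $\cT_v\times\R$, and $F(t,\cdot)$ is the density of the image of $\mu_0\times\dots\times\mu_v$ under $f_t$. If $F(t,0)\ne0$, then $f_t$ has a zero in $\prod_i\supp\mu_i$.
\end{lemma}

\begin{proof}
The product $\widehat\mu_0(\xi)\prod_i\widehat\mu_i(-t_i\xi)$ is the Fourier transform of the image measure. Dilations act continuously on $L^{v+1}$, so by H\"older's inequality this product is a continuous $L^1$-valued function of $t$. Fourier inversion gives the first two claims. If $F(t,0)\neq0$, then $0$ lies in the support of the image measure, which is contained in the compact set $f_t(\prod_i\supp\mu_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{t-end}}

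\begin{proof}
By H\"older's inequality, $L^{-1}\int_{-L}^L|\widehat\mu|^2\to0$ as $L\to\infty$. Wiener's lemma then shows that $\mu$ has no atoms. We can thus pick $y_1<y_0<y_2<\dots<y_v$ in $\supp\mu$. Since $y_1<y_0<y_v$, there is $t^0\in\cT_v$ with $f_{t^0}(y)=0$. Fix $s_0>0$ such that $t(s):=t^0+(s,-s,0,\dots,0)\in\cT_v$ for $|s|\le s_0$. Note that
\[
f_{t(s)}(x)=f_{t^0}(x)+s(x_2-x_1).
\]
Choose pairwise disjoint closed intervals $I_i$ centred at $y_i$, so short that $|f_{t^0}(x)|\le\frac{s_0}2|x_2-x_1|$ on $\prod_iI_i$. Take smooth $\chi_i\ge0$ supported in $I_i$ such that $\mu_i:=\chi_i\mu$ has mass $1$. By Young's inequality $\widehat\mu_i=\widehat\chi_i*\widehat\mu\in L^{v+1}$, so Lemma \ref{l-F} applies.

For $x\in\prod_i\supp\mu_i$, the affine function $s\mapsto f_{t(s)}(x)$ vanishes somewhere in $[-s_0/2,s_0/2]$ and has slope at most $1$ in absolute value. For $0<\delta<s_0/2$, the set $\{|s|\le s_0:|f_{t(s)}(x)|\le\delta\}$ therefore has length at least $2\delta$. By Fubini's theorem,
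\[
\int_{-s_0}^{s_0}\frac1{2\delta}\int_{-\delta}^{\delta}F(t(s),z)\,dz\,ds\ge1.
\]
Letting $\delta\to0$, we get $F(t(s),0)>0$ for some $s$. Hence $\{t\in\cT_v:F(t,0)>0\}$ is open and nonempty. For each $t$ in this set, $f_t$ has a zero in $\prod_i\supp\mu_i$. This zero is nontrivial because the $I_i$ are disjoint.
\end{proof}

\section{Avoiding sets of the critical dimension}\label{s-main}

In this section $Q$ is a large integer and $R:=Q^{n/d}$. Constants do not depend on $Q$.

\subsection{Building blocks with distinct prime denominators}

\begin{lemma}\label{l-block}
For all large $Q$ there are smooth $\Z^d$-periodic functions $g_1,\dots,g_n\ge0$ on $\R^d$ with the following properties.
\begin{enumerate}[(i)]
\item $\widehat g_i(0)=1$, and $|\widehat g_i(m)|\le C\frac{\log Q}{Q}(1+|m|/R)^{-d}$ for $m\in\Z^d\setminus\{0\}$.
\item If $1\le k\le n$ and $y_i\in\supp g_i$ for $i\le k$, then $y_1+\dots+y_k\notin\Z^d$.
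\item $[0,1]^d\cap\supp g_i$ is covered by $CQ^2$ balls of radius $1/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a number field $\mathbb K$ of degree $d$, with ring of integers $\cO$ and different $\mathfrak d$. (For $d=1$ one has $\cO=\mathfrak d=\Z$, and the points used below are the fractions $a/p$ with $p\nmid a$.) An integral basis identifies $\mathbb K$ with $\Q^d$ and $\cO$ with $\Z^d$. The norm is a form of degree $d$, so $|\Nm(y)|\le C|y|^d$. For $m\in\Z^d$, let $m^*\in\mathbb K$ have coordinates $m$ in the trace-dual basis. Then $m\cdot y=\Tr(m^*y)$ for $y\in\mathbb K$, and $m^*\in\mathfrak d^{-1}=\{x:\Tr(x\cO)\subset\Z\}$.

By the prime ideal theorem \cite{Landau}, the number of prime ideals of norm at most $X$ is asymptotic to $X/\log X$. So there are disjoint sets $\mathcal P_1,\dots,\mathcal P_n$ of prime ideals with norms in $(Q,2Q]$, each with at least $Q/(2n\log Q)$ elements. The subgroup $Z_\fp:=\fp^{-1}/\cO$ of $\TT^d=\R^d/\Z^d$ has order $\Nm\fp$. Define probability measures on $\TT^d$ by
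\[
\nu_i:=\frac1{W_i}\sum_{\fp\in\mathcal P_i}\ \sum_{y\in Z_\fp\setminus\{0\}}\delta_y,\qquad
W_i:=\sum_{\fp\in\mathcal P_i}(\Nm\fp-1)\ge Q\,\#\mathcal P_i .
\]

Let $m\ne0$. The sum $\sum_{y\in Z_\fp}e^{-2\pi im\cdot y}$ equals $\Nm\fp$ if $\Tr(m^*\fp^{-1})\subset\Z$, and vanishes otherwise. This condition says that $m^*\fp^{-1}\subset\mathfrak d^{-1}$, that is, that $\fp$ divides $m^*\mathfrak d$. The nonzero integral ideal $m^*\mathfrak d$ has norm at most $C|m|^d$. The number of its prime divisors of norm exceeding $Q$ is therefore at most $\log(C|m|^d)/\log Q\le C'(1+|m|/R)$. Hence
\begin{equation}\label{nu}
|\widehat\nu_i(m)|\le\frac{2QC'(1+|m|/R)+\#\mathcal P_i}{Q\,\#\mathcal P_i}\le C''\,\frac{\log Q}{Q}\Bigl(1+\frac{|m|}R\Bigr).
\end{equation}

Next let $k\le n$, $\fp_i\in\mathcal P_i$, $y_i\in\fp_i^{-1}\setminus\cO$ and $z\in\cO$. Put $y=y_1+\dots+y_k-z$. At $\fp_1$, the term $y_1$ has valuation $-1$ and all other terms have nonnegative valuation, so $y\ne0$. Since $y\in(\fp_1\cdots\fp_k)^{-1}$, we obtain $|\Nm(y)|\ge(2Q)^{-n}$. Thus
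\begin{equation}\label{sep}
|y_1+\dots+y_k-z|\ge c_0/R
\end{equation}
for a constant $c_0\in(0,1)$.

Fix a smooth probability density $\psi$ supported in the unit ball. Put $r=c_0/(2nR)$, and let $g_i$ be the convolution of $r^{-d}\psi(\cdot/r)$ with the periodic extension of $\nu_i$. Then $\widehat g_i(m)=\widehat\nu_i(m)\widehat\psi(rm)$, and $|\widehat\psi(rm)|\le C(1+|m|/R)^{-d-1}$. So (i) follows from \eqref{nu}. Part (ii) follows from \eqref{sep}, since $nr<c_0/R$. Part (iii) holds because $\nu_i$ has $O(Q^2)$ atoms.
\end{proof}

\subsection{Inserting a block at small cost}

With $\Phi$ as in \eqref{decay}, set $\|h\|_\Phi:=\sup_\xi|\widehat h(\xi)|/\Phi(\xi)$. This is finite for $h\in C_c^\infty(\R^d)$.

\begin{lemma}\label{l-pert}
Fix $h\in C_c^\infty(\R^d)$, $L\in GL_d(\R)$, $b\in\R^d$ and $i\le n$. Put $h_Q(x):=h(x)\bigl(g_i(Lx-b)-1\bigr)$. Then $\|h_Q\|_\Phi\to0$ as $Q\to\infty$.
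\end{lemma}

\begin{proof}
Expanding $g_i$ in its Fourier series gives
\[
|\widehat h_Q(\xi)|\le\sum_{m\ne0}|\widehat g_i(m)|\,|\widehat h(\xi-L^{\top}m)|.
\]
We have $1+|\xi|/R\le C(1+|m|/R)(1+|\xi-L^\top m|)$. Also $\sum_m(1+|\xi-L^\top m|)^d|\widehat h(\xi-L^\top m)|$ is bounded in $\xi$, because $\widehat h$ is a Schwartz function. Lemma \ref{l-block}(i) now yields
\[
|\widehat h_Q(\xi)|\le C\,\frac{\log Q}{Q}\Bigl(1+\frac{|\xi|}R\Bigr)^{-d}.
\]
If $|\xi|\le\sqrt R$, then $\Phi(\xi)\ge cQ^{-1/2}$. If $|\xi|>\sqrt R$, then $\log(2+|\xi|)\ge\frac n{2d}\log Q$, while $(2+|\xi|)^{d/n}\le Q(1+|\xi|/R)^d$ once $R\ge2$. Consequently
\[
\|h_Q\|_\Phi\le C\Bigl(\frac{\log Q}{\sqrt Q}+\frac1{\omega(\sqrt R)}\Bigr)\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

\begin{proof}
We may assume $\mathcal G\neq\emptyset$. A \emph{task} consists of an equation \eqref{affine} from $\mathcal G$ and an ordered list $I_1,\dots,I_k$ of pairwise disjoint closed cubes with rational vertices. Enumerate the tasks by the odd positive integers. Starting from a smooth probability density $h_0$ supported in $[0,1]^d$, we construct smooth $h_j\ge0$ with
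\begin{equation}\label{step}
\supp h_j\subset\supp h_{j-1},\qquad \|h_j-h_{j-1}\|_\Phi\le 2^{-j-1}/\Phi(0).
\end{equation}

If $j$ is even, set $h_j:=h_{j-1}g_1$. By Lemma \ref{l-pert}, we can take $Q=Q_j\ge j$ so large that \eqref{step} holds.

If $j$ is odd, consider task $j$. Choose smooth functions $0\le\chi_i\le1$ with pairwise disjoint supports, with $\chi_i=1$ on a neighbourhood of $I_i$. Put $b_1=b$ and $b_i=0$ for $i>1$, and define
\[
h_j(x):=h_{j-1}(x)\Bigl(1+\sum_{i=1}^k\chi_i(x)\bigl(g_i(L_ix-b_i)-1\bigr)\Bigr)\ge0 .
\]
Lemma \ref{l-pert}, applied to each $\chi_ih_{j-1}$, gives \eqref{step} for large $Q$. If $x_i\in I_i\cap\supp h_j$, then $L_ix_i-b_i\in\supp g_i$. Lemma \ref{l-block}(ii) therefore shows that
\begin{equation}\label{done}
L_1x_1+\dots+L_kx_k\ne b\quad\text{whenever }x_i\in I_i\cap\supp h_j\text{ for all }i.
\end{equation}

Let $E:=\bigcap_j\supp h_j$. Distinct points lie in pairwise disjoint rational cubes. Hence \eqref{done} rules out all nontrivial solutions in $E$ of equations in $\mathcal G$.

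By \eqref{step}, we have $\frac12\le\int h_j\le\frac32$ and $\sup_j\|h_j\|_\Phi<\infty$. A weak limit of a subsequence of the measures $h_j\,dx$ is supported in $E$, has mass at least $\frac12$, and has Fourier transform $O(\Phi)$. Normalizing it gives $\mu$.

Replacing $\omega(s)$ by $\min(\omega(s),\log(3+s))$ at the outset only strengthens \eqref{decay}, and it ensures that $\dimF E\ge2d/n$. For even $j$, Lemma \ref{l-block}(iii) covers $E$ by $CQ_j^2$ balls of radius $Q_j^{-n/d}$. So $\dimH E\le2d/n$, and $E$ is a Salem set of dimension $2d/n$.
\end{proof}

\subsection{Proof of Corollary \ref{c-sharp}}

\begin{proof}
Apply Theorem \ref{t-main} with $d=1$, $n=v+1$, $\omega(s)=\log(3+s)$ and the equations $f_t=0$, $t\in T$. This gives an avoiding Salem set of dimension $2/(v+1)$, carrying a measure with $\widehat\mu\in L^p$ for all $p>v+1$. Conversely, a set of Fourier dimension above $2/(v+1)$ carries a probability measure with $\widehat\mu\in L^{v+1}$. Since $\widehat\mu$ is bounded, $\widehat\mu\in L^p$ with $p\le v+1$ also implies $\widehat\mu\in L^{v+1}$. In both cases the open set in Theorem \ref{t-end} meets $T$. This proves (a) and (b).

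For (c), apply Theorem \ref{t-main} to all equations with $b\in\Z^d$ and with each $L_i$ a nonzero integer multiple of the identity. The upper bound is known \cite{Korner,Denson}, and we recall its proof. If $\dimF E>2d/n$, smooth cutoffs give $n$ probability measures on $E$ with disjoint supports and Fourier transforms in $L^n$. Their convolution has a continuous density, so the sum of their supports contains a point of $\Q^d$. Clearing denominators shows that $E$ is not $n$-independent.
\end{proof}

\section{Integer sets avoiding equations with real coefficients}\label{s-int}

This section is devoted to the following extension of Behrend's theorem.

\begin{proposition}\label{p-beh}
For every $t\in\cT$ and $\eps>0$ there is $c>0$ such that $r_{\{t\}}(M)\ge cM^{1-\eps}$ for all $M\ge2$. In particular, $\fb(\{t\})=1$.
\end{proposition}

We fix $t\in\cT_v$ throughout. We write $\|\cdot\|$ for the Euclidean norm, and $|B|$ for the Haar measure of a subset $B$ of a torus.

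\subsection{Integer matrices in place of real coefficients}

\begin{lemma}\label{l-mat}
There are constants $a,c>0$ and $C\ge1$, depending only on $t$, with the following property. For every large integer $K$ there exist $D\ge K$, a vector $w\in\R^D$ and integer $D\times D$ matrices $A_1,\dots,A_v$ such that:
\begin{enumerate}[(i)]
\item the entries of $w$ are linearly independent over $\Q$;
\item each row of each $A_i$ has $\ell^1$ norm at most $C$;
\item outside a set of at most $CD/K$ coordinates, $A_iw$ agrees with $at_iw$ for all $i$;
\item there are orthonormal $e_1,\dots,e_m\in\R^D$, with $m\ge cD$, such that $A_i^\top e_l=\lambda_{il}e_l$ and $c\le\lambda_{il}\le C$ for all $i,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the field of coefficients.} Let $s=(s_1,\dots,s_r)$ be a transcendence basis of the real field $\Q(t_1,\dots,t_v,\pi)$. The number $\pi$ is included only to ensure $r\ge1$. After multiplying by nonzero rationals we may assume $s\in(-2,2)^r$. The field equals $\Q(s)(\alpha)$ for some $\alpha$ of finite degree $q$ over $\Q(s)$. Multiplying $\alpha$ by a nonzero element of $\Z[s]$, we may assume that its minimal polynomial is $P(s,X)$, where $P\in\Z[Y_1,\dots,Y_r,X]$ is monic in $X$. Clearing denominators, we find $a\in\Z[s]$ with $a>0$, and $P_i\in\Z[Y,X]$, such that $at_i=P_i(s,\alpha)$.

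Let $\mathbf a=(1,\alpha,\dots,\alpha^{q-1})^\top$. Let $\Gamma(Y)$ be the companion matrix of $P(Y,\cdot)$, arranged so that $\Gamma(s)\mathbf a=\alpha\mathbf a$. Write
\[
G_i(Y):=P_i(Y,\Gamma(Y))=\sum_{\nu}G_{i,\nu}\,Y_1^{\nu_1}\cdots Y_r^{\nu_r}.
\]
Here the $G_{i,\nu}$ are integer $q\times q$ matrices, and all exponents are at most some constant $\Delta$. By construction, $G_i(s)\mathbf a=at_i\mathbf a$.

The root $\alpha$ of $P(s,\cdot)$ is real and simple. By the implicit function theorem there are an open box $W\subset(-2,2)^r$ containing $s$, and a continuous real function $\alpha(y)$ on $W$, with $\alpha(s)=\alpha$ and $P(y,\alpha(y))=0$. Shrink $W$ so that $\lambda_i(y):=P_i(y,\alpha(y))\in[at_i/2,2at_i]$ on $W$. For each $y\in W$ choose a real unit vector $z(y)$ with $\Gamma(y)^\top z(y)=\alpha(y)z(y)$. Then
\begin{equation}\label{left}
G_i(y)^\top z(y)=\lambda_i(y)z(y),\qquad 1\le i\le v .
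\end{equation}

\emph{Step 2: a symmetric model for a transcendental number.} Define Chebyshev polynomials by $p_{-1}=0$, $p_0=1$ and $p_{k+1}(x)=xp_k(x)-p_{k-1}(x)$. Put $\mathbf p(x)=(p_k(x))_{k\in[K]}$. Let $J$ be the $K\times K$ matrix with $J_{kk'}=1$ if $|k-k'|=1$, and $J_{kk'}=0$ otherwise. Induction on $\ell$ gives
\begin{equation}\label{cheb}
(J^\ell\mathbf p(x))_k=x^\ell p_k(x)\qquad\text{for }0\le k<K-\ell .
\end{equation}
The symmetric matrix $J$ has the $K$ distinct eigenvalues $2\cos(\pi k/(K+1))$, $1\le k\le K$. Let $\phi_x$ denote a real unit eigenvector for the eigenvalue $x$.

\emph{Step 3: the matrices.} Set $D=qK^r$ and
\[
w:=\mathbf a\otimes\mathbf p(s_1)\otimes\dots\otimes\mathbf p(s_r),\qquad
A_i:=\sum_\nu G_{i,\nu}\otimes J^{\nu_1}\otimes\dots\otimes J^{\nu_r}.
\]
The entries of $\mathbf a$ are linearly independent over $\Q(s)$, the $s_l$ are algebraically independent, and $p_k$ has degree $k$. This gives (i). The rows of $J^\ell$ have $\ell^1$ norm at most $2^\ell$, which gives (ii).

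Consider a coordinate $(j,k_1,\dots,k_r)$ with all $k_l<K-\Delta$. By \eqref{cheb}, this coordinate of $A_iw$ equals
\[
(G_i(s)\mathbf a)_j\prod_lp_{k_l}(s_l)=at_i\,\alpha^j\prod_lp_{k_l}(s_l).
\]
There are at most $r\Delta D/K$ other coordinates, so (iii) holds.

Finally, let $y\in W$ be a point all of whose coordinates are eigenvalues of $J$. For large $K$, the number of such points is at least a constant multiple of $K^r$. The corresponding vectors $z(y)\otimes\phi_{y_1}\otimes\dots\otimes\phi_{y_r}$ are orthonormal. By \eqref{left} and the symmetry of $J$, each is an eigenvector of $A_i^\top$ with eigenvalue $\lambda_i(y)$. This proves (iv).
\end{proof}

\subsection{Partial avoidance on a torus}

\begin{lemma}\label{l-torus}
Let $\eps>0$. There exist $D\geq 1$, $\gamma>0$, $\rho\in(0,1)$, a vector $w\in\R^D$ with rationally independent entries, a Borel set $B\subset\TT^D$ and a compact set $H=-H\subset\TT^D$ such that
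\[
|B|\ge\rho^\eps,\qquad |H|<\rho,
\]
and the following holds. If $x\in\R^{v+1}$ and $\tau\in\TT^D$ satisfy $|f_t(x)|\le\gamma$ and $x_iw+\tau\in B$ for all $0\le i\le v$, then $(x_i-x_0)w\in H$ for all $i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l-mat} with a large $K$, to be chosen at the end. The constants $C_1,C_2$ below depend only on $t$. Put
\[
\sigma=\frac1{8vC},\qquad\gamma=\frac1{2aK\|w\|_\infty},\qquad
q_i(u):=\sum_{l=1}^m\lambda_{il}\langle e_l,u\rangle^2,
\]
and let $\Pi$ be the orthogonal projection onto the span of the $e_l$. On the cube $[-\sigma,\sigma]^D$, which embeds in $\TT^D$, we have $0\le q_i<D$. By the pigeonhole principle the cube has a Borel subset $B$ on which $\lfloor q_1\rfloor,\dots,\lfloor q_v\rfloor$ are constant, with
\begin{equation}\label{B}
|B|\ge(2\sigma)^DD^{-v}\ge C_1^{-D},\qquad C_1>1 .
\end{equation}

Let $x$ and $\tau$ be as in the statement. Let $u_i\in[-\sigma,\sigma]^D$ represent $x_iw+\tau$, and put
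\[
h_i=u_i-u_0,\qquad \zeta=\sum_{i=1}^vA_ih_i .
\]
Lemma \ref{l-mat}(ii) gives $\|\zeta\|_\infty\le\frac14$. Since the $A_i$ have integer entries, $\zeta\equiv\sum_i(x_i-x_0)A_iw$ modulo $\Z^D$. So in each coordinate $k$ that is not exceptional in Lemma \ref{l-mat}(iii),
\[
\zeta_k\equiv a\sum_it_i(x_i-x_0)w_k=-af_t(x)w_k\pmod 1 .
\]
The right side has absolute value at most $1/(2K)$. The two sides differ by less than $1$, and so they are equal. It follows that
\[
\|\zeta\|^2\le \frac D{4K^2}+\frac{CD}{16K}\le \frac{CD}K.
\]

By Lemma \ref{l-mat}(iv) we have $\lambda_{il}\langle e_l,h_i\rangle=\langle e_l,A_ih_i\rangle$. Expanding the square therefore gives
\[
q_i(u_i)-q_i(u_0)=q_i(h_i)+2\langle\Pi u_0,A_ih_i\rangle .
\]
The left side is less than $1$ by the choice of $B$. Summing over $i$, and using $\|u_0\|\le\sqrt D$ and $D\ge K$, we find
\[
c\sum_{i=1}^v\|\Pi h_i\|^2\le\sum_{i=1}^vq_i(h_i)\le v+2\|u_0\|\,\|\zeta\|\le(v+2\sqrt C)\frac D{\sqrt K}.
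\]
Thus $\|\Pi h_i\|\le\delta\sqrt D$, where $\delta:=C_2K^{-1/4}$. Let $H$ be the image in $\TT^D$ of
\[
\bigl\{h\in\R^D:\ \|\Pi h\|\le\delta\sqrt D,\ \ \|h-\Pi h\|\le\sqrt D\bigr\}.
\]
Then $(x_i-x_0)w\in H$, because this point is represented by $h_i$.

It remains to compare $|H|$ with $|B|$. Since $\int e^{-\pi\|x\|^2}dx=1$, a ball of radius $\sqrt D$ in any dimension has volume at most $e^{\pi D}$. For $\delta<1$ we conclude that
\[
|H|\le e^{2\pi D}\delta^m<(2e^{2\pi}\delta^{c})^D=:\rho .
\]
Choose $K$ so large that $(2e^{2\pi}\delta^c)^\eps\le1/C_1$. Then $\rho<1$, and $|B|\ge\rho^\eps$ by \eqref{B}.
\end{proof}

\subsection{Proof of Proposition \ref{p-beh}}

\begin{proof}
Take the objects provided by Lemma \ref{l-torus}. By the Kronecker--Weyl theorem, the line $x\mapsto xw$ is equidistributed in $\TT^D$. As $H$ is closed, the set $\{x>0:xw\in H\}$ has upper density at most $|H|<\rho$. Hence there is a positive integer $h_0$ such that, for $\theta$ uniform in $[0,\gamma]$,
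\[
\mathbb P(h\theta w\in H)\le\rho\qquad\text{for all }h\ge h_0 .
\]

Given $M\ge2$, let $k$ be the least integer with $M\rho^k\le1$, so that $\rho^k>\rho/M$. Take $k$ independent copies of $\theta$ and apply a union bound over the fewer than $M$ integers in $[h_0,M)$. Since $H=-H$, we obtain $\theta_1,\dots,\theta_k\in[0,\gamma]$ such that
\begin{equation}\label{theta}
\text{no integer $h$ with $h_0\le|h|<M$ has $h\theta_lw\in H$ for all $l$.}
\end{equation}
For $\tau_1,\dots,\tau_k\in\TT^D$, set
\[
U:=\{j\in[M]\cap h_0\Z:\ j\theta_lw+\tau_l\in B\text{ for all }l\}.
\]
Averaging over the $\tau_l$ gives a choice with $\#U\ge(M/h_0)|B|^k\ge(\rho^\eps/h_0)M^{1-\eps}$.

Suppose that $j\in U^{v+1}$ and $|f_t(j)|\le1$. Lemma \ref{l-torus}, applied with $x=\theta_lj$, gives $(j_i-j_0)\theta_lw\in H$ for all $i$ and $l$. By \eqref{theta}, $|j_i-j_0|<h_0$. Both numbers are multiples of $h_0$, so $j_i=j_0$. Thus $U$ is $\{t\}$-free.
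\end{proof}

\section{Salem sets avoiding patterns with real coefficients}\label{s-cantor}

\subsection{Combining and perturbing equations}

\begin{lemma}\label{l-b} Let $T,T'\subset\cT$ be nonempty.
\begin{enumerate}[(i)]
\item $\log r_T(M)/\log M\to\fb(T)$ as $M\to\infty$.
\item $1-\fb(T\cup T')\le(1-\fb(T))+(1-\fb(T'))$.
\item For each $\eps>0$, every $t\in\cT$ has an open neighbourhood $O$ with $\fb(O)\ge1-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset[M]$ be $T$-free, and let $j$ be a nonconstant vector of integers in $[M^k]$ whose $k$ base-$M$ digits all lie in $U$. Let $l$ be the highest position at which the vector $u$ of digits is nonconstant. The higher positions contribute $0$ to $f_t(j)$, and the lower ones contribute at most $M^l-1$ in absolute value. So
\[
|f_t(j)|\ge M^l|f_t(u)|-(M^l-1)>1\qquad(t\in T).
\]
Hence $r_T(M^k)\ge r_T(M)^k$. Since $r_T$ is nondecreasing, (i) follows.

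If $U\subset[M]$ is $T$-free and $U'\subset[M]$ is $T'$-free, then $U\cap(U'+h)$ is $(T\cup T')$-free for each integer $h$. Averaging over $|h|<M$ gives $r_{T\cup T'}(M)\ge r_T(M)r_{T'}(M)/(2M)$. Together with (i), this proves (ii).

For (iii), Proposition \ref{p-beh} gives $M\ge2$ and a $\{t\}$-free set $U\subset[M]$ with $\#U\ge M^{1-\eps}$. Freeness of $U$ consists of finitely many strict inequalities, and these persist on a neighbourhood of $t$.
\end{proof}

\subsection{Random Cantor sets}

We recall the construction of \cite[Section 2.1]{Shmerkin}. Take integers $M_n\ge2$ and $1\le L_n\le M_n$. The only basic interval of level $0$ is $[0,1]$. Each basic interval $I$ of level $n-1$ is divided into $M_n$ equal closed intervals, labelled in order by $[M_n]$. Those with labels in a random set $X_I\subset[M_n]$ are basic of level $n$. The sets $X_I$ are independent, with $\#X_I=L_n$ and $\mathbb P(j\in X_I)=L_n/M_n$ for every $j\in[M_n]$. Let $E$ be the limiting set. Let $\mu$ be its natural measure, the weak limit of the uniform probability measures on the unions of level-$n$ intervals.

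\begin{theorem}[{Shmerkin \cite[Theorem 2.1]{Shmerkin}}]\label{t-S}
Suppose that
\[
\frac{\log M_{n+1}}{\log(M_1\cdots M_n)}\to0\qquad\text{and}\qquad
0<\sigma<\liminf_{n\to\infty}\frac{\log(L_1\cdots L_n)}{\log(M_1\cdots M_n)}.
\]
Then almost surely $\sup_{k\in\Z}(1+|k|)^{\sigma/2}|\widehat\mu(k)|<\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{t-char}(a)}

\begin{proof}
If $\fb(T)=0$, a single point suffices. Assume then that $\fb(T)>0$. Put $M_n=\lceil2/\eta\rceil+n$ and $M_n'=\lfloor\eta M_n/2\rfloor$. Let $U_n\subset[M_n']$ be $T$-free, of size $L_n=r_T(M_n')$.

Every cyclic shift $U_n+\ell\pmod{M_n}$ with $\ell\in[M_n]$, viewed as a subset of $[M_n]$, is $T$-free. To see this, write a nonconstant vector $j$ from the shift as $j_i=u_i+\ell-M_n\kappa_i$, with $u_i\in U_n$ and $\kappa_i\in\{0,1\}$. If $\kappa$ is constant, then $|f_t(j)|=|f_t(u)|>1$. Otherwise $|f_t(\kappa)|=\sum_{i:\kappa_i\ne\kappa_0}t_i\ge\eta$, and so $|f_t(j)|\ge\eta M_n-(M_n'-1)>1$.

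Run the construction with the $X_I$ being independent uniformly random cyclic shifts of the sets $U_n$. A $T$-free set has no two consecutive elements, so the basic intervals of each level are pairwise disjoint. Suppose that $f_t(x)=0$, where $t\in T$ and all $x_i$ lie in $E\cap I$ for a basic interval $I$. Let $j_i\in X_I$ label the subinterval containing $x_i$. Then $|f_t(j)|\le1$, so $j$ is constant. By induction the $x_i$ share a basic interval at every level, and hence they coincide. Thus $E$ strongly avoids $T$.

By Lemma \ref{l-b}(i), $\log(L_1\cdots L_n)/\log(M_1\cdots M_n)\to\fb(T)$. Covering $E$ by basic intervals gives $\dimH E\le\fb(T)$. By Theorem \ref{t-S}, some realization has $|\widehat\mu(k)|\le C_\sigma(1+|k|)^{-\sigma/2}$ on $\Z$ for all $0<\sigma<\fb(T)$. Choose a nonnegative $\chi\in C_c^\infty(0,1)$ with $\int\chi\,d\mu=1$. Then $\widehat{\chi\mu}(\xi)=\sum_k\widehat\chi(\xi-k)\widehat\mu(k)$, which has the same decay for all real $\xi$. So $\dimF E\ge\fb(T)$.
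\end{proof}

\subsection{Proof of Theorem \ref{t-real}}

\begin{proof}
Enlarge $S$ to a countable dense set $\{t^{(1)},t^{(2)},\dots\}\subset\cT$. For $k,l\ge1$, Lemma \ref{l-b}(iii) gives an open set $O_{k,l}\ni t^{(l)}$ with $\fb(O_{k,l})\ge1-2^{-k-l}$. Then
\[
G:=\bigcap_{k\ge1}\bigcup_{l\ge1}O_{k,l}
\]
is a dense $G_\delta$ set containing $S$.

Let $T\subset G$ be compact. The entries of its elements all exceed some $\eta>0$. For each $k$, finitely many of the $O_{k,l}$ cover $T$. Let $O_k$ be their union, intersected with $\{t:\min_it_i>\eta\}$. Since $\fb$ does not decrease on passing to subsets, Lemma \ref{l-b}(ii) gives
\[
\fb(T)\ge\fb(O_k)\ge1-2^{-k}.
\]
Hence $\fb(T)=1$. Theorem \ref{t-char}(a), applied to $T$ and to $O_k$, gives parts (a) and (b) respectively. The last assertion is the case $S=T$.
\end{proof}

\section{From full Fourier dimension back to the integers}\label{s-conv}

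In Theorem \ref{t-char}(b), only the necessity of $\fb(T)=1$ remains to be shown. Suppose that a compact set $E\subset[0,1]$ with $\dimF E=1$ avoids $T\subset\cT_2$. Fix $0<\eps<1/200$ and put $\beta=(1-\eps)/2$. Choose a probability measure $\mu$ on $E$ with $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\beta}$; it has no atoms. Implied constants may depend on $\mu$, $\eps$ and $\eta$, but not on $t\in T$ or on the large integer $N$. Set $\kappa=1/44$.

\subsection{A large set with few approximate solutions}

\begin{lemma}\label{l-few}
There is $A\subset[N]$ with $\#A\gtrsim N^{1-\eps}$ such that, for all $t\in T$,
\[
\#\{a\in A^3:|f_t(a)|\le2\}\lesssim N^{2-2\kappa}.
\]
\end{lemma}

\begin{proof}
Let $I_j=[j/N,(j+1)/N)$ and $A=\{j\in[N]:\mu(I_j)\ge1/(2N)\}$. Then $\sum_{j\in A}\mu(I_j)\ge\frac12$. Take a Schwartz function $\varphi\ge\mathbf 1_{[-1,1]}$ with $\widehat\varphi$ compactly supported. We have
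\[
\sum_j\mu(I_j)^2\le\iint\varphi(N(x-y))\,d\mu(x)\,d\mu(y)=\frac1N\int\widehat\varphi(\xi/N)|\widehat\mu(\xi)|^2d\xi\lesssim N^{\eps-1}.
\]
The Cauchy--Schwarz inequality gives $\#A\gtrsim N^{1-\eps}$.

Put $\rho=N^{-2\kappa}$. Let $\chi_k(x)=\chi(x/\rho-k)$, $k\in\Z$, be a partition of unity, with $0\le\chi\in C_c^\infty(-1,1)$. Then
\[
|\widehat{\chi_k\mu}(\xi)|\lesssim(1+|\xi|)^{-\beta}\int|\widehat\chi_k(\zeta)|(1+|\zeta|)^{1/2}d\zeta\lesssim\rho^{-1/2}(1+|\xi|)^{-\beta}.
\]
Apply Lemma \ref{l-F} to three measures $\chi_{k_i}\mu$ whose cutoffs have pairwise disjoint supports. Since $E$ avoids $T$, we have $F(t,0)=0$. As $|e^{iy}-1|\le2|y|^{1/4}$ and $3\beta>5/4$, it follows that $|F(t,z)|\lesssim\rho^{-3/2}|z|^{1/4}$. Integrate over $|z|\le3/N$, and sum over the $O(\rho^{-3})$ triples of cutoffs that meet $[0,1]$. This gives
\begin{equation}\label{few}
(\mu\times\mu\times\mu)\bigl\{x:\ |f_t(x)|\le3/N,\ |x_i-x_j|>4\rho\text{ for }i\ne j\bigr\}\lesssim\rho^{-9/2}N^{-5/4}.
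\end{equation}

Now let $a\in A^3$ satisfy $|f_t(a)|\le2$. There are $O(\rho N^2)$ such triples with $|a_1-a_2|<10\rho N/\eta$. For any other triple, each $x\in I_{a_0}\times I_{a_1}\times I_{a_2}$ satisfies $|f_t(x)|\le3/N$ and $\eta|x_1-x_2|\ge9\rho$. Consequently $|x_0-x_i|\ge\eta|x_1-x_2|-3/N\ge6\rho$ for $i=1,2$. This box thus lies in the set in \eqref{few}, and it has mass at least $(2N)^{-3}$. The total number of triples is therefore $\lesssim\rho N^2+\rho^{-9/2}N^{7/4}=2N^{2-2\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{t-char}(b)}

\begin{proof}
Put $N'=\lceil N^{1-\kappa}\rceil$. Call $j\in[N]^3$ \emph{bad} if $|j_1-j_2|\ge N'$ and $|f_t(j)|\le1$ for some $t\in T$. Let $(\theta,\tau)$ be uniform in $[0,1]\times[-N,N]$. With $A$ as in Lemma \ref{l-few}, set
\[
V_0:=\{j\in[N]:\lfloor\theta j+\tau\rfloor\in A\}.
\]
Each element of $[N]$ lies in $V_0$ with probability $\#A/(2N)\gtrsim N^{-\eps}$.

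Fix a bad triple $j$ and a corresponding $t$. The integers $a_i=\lfloor\theta j_i+\tau\rfloor$ satisfy $|f_t(a)|\le2$. The pair $(\theta j_1+\tau,\theta j_2+\tau)$ has density at most $1/(2NN')$. By Lemma \ref{l-few},
\[
\mathbb P(j\in V_0^3)\lesssim N^{2-2\kappa}/(NN')\le N^{-\kappa}.
\]
Intersect $133$ independent copies of $V_0$. The expected size of the intersection is $\gtrsim N^{1-133\eps}$. The expected number of bad triples in it is $\lesssim N^{3-133\kappa}=o(1)$. Deleting one point from each bad triple, we obtain a set $V\subset[N]$ with $\#V\gtrsim N^{1-133\eps}$ and no bad triples.

Let $U'\subset[N']$ be $T$-free of size $r_T(N')$. By averaging, there is an integer $h$ for which
\[
U:=V\cap(U'+h+3N'\Z)\quad\text{satisfies}\quad\#U\ge\#V\cdot\frac{r_T(N')}{3N'}.
\]
Suppose that $j\in U^3$ and $|f_t(j)|\le1$ for some $t\in T$. Since $j$ is not bad, $|j_1-j_2|\le N'-1$, and then $|j_0-j_1|\le N'$. All three entries therefore lie in a single translate of $U'$, so they are equal. Thus $U$ is $T$-free, and
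\[
r_T(N)\gtrsim N^{1-133\eps}\,r_T(N')/N'.
\]
Take logarithms and let $N\to\infty$. By Lemma \ref{l-b}(i),
\[
\fb(T)\ge1-133\eps-(1-\kappa)(1-\fb(T)),
\]
that is, $\kappa(1-\fb(T))\le133\eps$. Since $\eps$ was arbitrary, $\fb(T)=1$.
\end{proof}

\end{document}
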